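\documentclass[11pt,a4paper]{amsart}

\usepackage{amsmath,amsfonts,amssymb}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Gm}{\mathbb{G}_{\mathrm{m}}}
\newcommand{\Qbar}{\overline{\Q}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\bo}[1]{\boldsymbol{#1}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\ord}{ord}

\title[Unlikely intersections via the Schwarz lemma]{Unlikely intersections in products of elliptic families via the Schwarz lemma}
\author{Claude}
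\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let two non-isogenous families of elliptic curves be given over a curve defined over $\Qbar$, each with finitely many independent sections. Barroero and Capuano showed that the sections become dependent in both families at only finitely many parameters, and that the same holds if one family is non-isotrivial and the other is replaced by the multiplicative group. We give a short proof of both results, based on one determinant estimate and one computation at a degenerate fiber. It uses no o-minimality, functional transcendence theorem or arithmetic equidistribution theorem.
\end{abstract}

\maketitle

\section{Introduction}

Let $E_\lambda$, for $\lambda\neq 0,1$, be the Legendre curve
$$
y^2=x(x-1)(x-\lambda).
$$
Fix $n,m\geq 1$ and an irreducible, locally closed curve $\cC\subseteq\mathbb{A}^{2n+2m+2}$ over $\Qbar$. Two of its coordinates, $\lambda$ and $\mu$, are assumed to avoid the values $0$ and $1$. The others are the affine coordinates of points $P_1,\dots,P_n$ of $E_\lambda$ and $Q_1,\dots,Q_m$ of $E_\mu$. Either or both of $\lambda,\mu$ may be constant.

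We view $E_\lambda$ and $E_\mu$ over an algebraic closure of the function field of $\cC$, and denote their endomorphism rings by $R_1$ and $R_2$. We abbreviate $a_1P_1+\dots+a_nP_n$ to $\bo a\cdot P$. This article gives a new proof of the following result of Barroero and Capuano.

\begin{theorem}[\cite{BC}, Theorem 1.1]\label{thm1}
Assume that $E_\lambda$ is not isogenous to $E_\mu$, that the $P_i$ are linearly independent over $R_1$ and that the $Q_j$ are linearly independent over $R_2$. Then only finitely many $c\in\cC(\C)$ satisfy
$$
\bo a\cdot P(c)=O\quad\text{and}\quad \bo b\cdot Q(c)=O
$$
for some non-zero $\bo a\in R_1^n$ and some non-zero $\bo b\in R_2^m$.
\end{theorem}

The case $n=m=1$ is due to Masser and Zannier \cite{MZ}, and the case of two constant curves is contained in work of Habegger and Pila \cite{HP}. Our argument also gives the second theorem of \cite{BC}, where we write $u^{\bo b}=u_1^{b_1}\cdots u_m^{b_m}$.

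\begin{theorem}[\cite{BC}, Theorem 1.2]\label{thm2}
Let $\cC\subseteq\mathbb{A}^{2n+1}\times\Gm^m$ be an irreducible curve over $\Qbar$ whose coordinates are a non-constant $\lambda$, the coordinates of linearly independent points $P_1,\dots,P_n$ of $E_\lambda$, and multiplicatively independent functions $u_1,\dots,u_m$. Then only finitely many $c\in\cC(\C)$ satisfy
$$
\bo a\cdot P(c)=O\quad\text{and}\quad u^{\bo b}(c)=1
$$
for some non-zero $\bo a\in\Z^n$ and some non-zero $\bo b\in\Z^m$.
\end{theorem}

The proofs in \cite{BC}, like those of the generalizations \cite{BCPell} and \cite{BCGT}, use the Pila--Zannier method. They combine an o-minimal counting theorem, a functional transcendence theorem, and lower bounds for Galois orbits that come from transcendence theory.

The work closest to ours is that of DeMarco and Mavraki \cite{DM}. They treat powers of one non-isotrivial family and remark, omitting the details, that their method would also give Theorem \ref{thm1}. We take the overall plan from them: normalize the relations, pass to a limit with real coefficients, attach a measure on the base to this limit, and compare two such measures. To carry it out they use Silverman's work on the variation of local heights, adelically metrized $\R$-divisors, Moriwaki's arithmetic Hodge index theorem, a separation of holomorphic and antiholomorphic variables, and a transcendence theorem of Bertrand. K\"uhne \cite{Kuehne} makes a related comparison of measures, using Andr\'e's monodromy theorem and mixed Ax--Schanuel.

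We replace these tools by two direct arguments. Suppose that there are infinitely many exceptional points. Rounding their relations gives rational functions of arbitrarily large degree whose values at these points have height below a fixed bound. The Schwarz lemma and the product formula, applied to a determinant, then bound the proportion of conjugates in a small disc (Proposition \ref{estimate}). This bound is sharp, so it determines the limit distribution of the conjugates (Proposition \ref{distribution}). We obtain two formulas for the same measure, one from each family. Near a degenerate fiber $t=0$ their potentials are rational functions of $\log|t|$, and comparing denominators produces an isogeny.

Several ingredients have precedents. For non-constant $\lambda$, the statement of Proposition \ref{distribution} is the archimedean part of \cite[Theorem 1.4]{DM}, and the measure is the Betti measure studied in \cite{CDMZ}. A special case of the comparison of measures is \cite[Proposition 1.9]{DWY}. The rounding of relations is familiar from work of R\'emond \cite{Remond}, Viada \cite{Viada} and Habegger \cite{Habegger}. Our determinant is an interpolation determinant in the sense of Laurent \cite{Laurent}; for determinants in equidistribution see \cite{Baker} and \cite{BBW}. Replacing a potential by its quadratic part on a small disc is as in the local Morse inequalities of \cite{Berman}.

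If $\lambda$ or $\mu$ is non-constant, we use only classical analysis and the textbook facts recalled in Section \ref{prelim}. If both are constant, Theorem \ref{thm1} implies the Mordell conjecture for curves covering $E_\lambda$ and $E_\mu$, as one sees by including maximal independent sets of rational points among the $P_i$ and the $Q_j$. Some deep input is therefore needed. For this case \cite{BC} quotes the finiteness theorem of \cite{HP}. We quote only R\'emond's height bound (Theorem \ref{remond}), which is one of the inputs of \cite{HP}, and prove finiteness directly.

\section{Preliminaries}\label{prelim}

Let $X$ be a smooth, projective, geometrically irreducible curve over a number field $k\subseteq\C$, and put $K=k(X)$. Let $\lambda\in K\setminus\{0,1\}$, and let $S\subseteq X$ be a non-empty Zariski open set on which $\lambda\neq0,1,\infty$. The max norm of a vector is denoted by $|\cdot|$.

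\subsection{Heights}

Let $h$ be the absolute logarithmic height on $\mathbb{P}^1(\Qbar)$ and let $h_X\geq1$ be a Weil height on $X$ attached to a divisor of degree $1$. For $f\in K$ and $\epsilon>0$ we have
\begin{equation}\label{weil}
|h(f(c))-(\deg f)\,h_X(c)|\leq\epsilon\, h_X(c)+O_{f,\epsilon}(1),
\end{equation}
where constants have degree $0$; see \cite[B.3.2 and B.3.5]{HS}. For algebraic $\lambda_0\neq0,1$, the N\'eron--Tate height $\widehat h(P)=\lim 4^{-j}h(x(2^jP))$ is a non-negative quadratic form on $E_{\lambda_0}(\Qbar)$, and
\begin{equation}\label{zimmer}
|\widehat h(P)-h(x(P))|\ll h(\lambda_0)+1
\end{equation}
with an absolute implied constant \cite{Zimmer}.

Likewise, $q(P)=\lim4^{-j}\deg x(2^jP)$ is a non-negative quadratic form on $E_\lambda(K)$, and $q(P)=\deg x(P)+O(1)$. If $\lambda$ is non-constant, there are only finitely many $P\in E_\lambda(K)$ with $q(P)$ below a given bound \cite[III.4.3 and III.5.4]{SilAT}. If $\lambda$ is constant, then $q(P)=\deg x(P)$ is an integer, which is zero exactly when $P$ is constant.

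\begin{lemma}\label{norm}
Let $\Lambda$ be a free abelian group of finite rank. A seminorm on $\Lambda\otimes\R$ is a norm if each of its balls contains only finitely many points of $\Lambda$.
\end{lemma}

\begin{proof}
If it vanished at $\bo v\neq0$, it would be bounded on the infinite set of lattice points nearest to $\bo v,2\bo v,3\bo v,\dots$.
\end{proof}

The next result is needed only when both elliptic curves are constant.

\begin{theorem}[\cite{Remond}, Corollaire 1.6]\label{remond}
Let $Y$ be an irreducible curve in an abelian variety, both over $\Qbar$. If $Y$ lies in no proper algebraic subgroup, then the height is bounded on the set of points of $Y(\Qbar)$ that lie in an algebraic subgroup of codimension at least $2$.
\end{theorem}

\subsection{Periods and logarithms}\label{periods}

Over a small disc $D\subseteq S(\C)$ with coordinate $t$, we identify $E_{\lambda(t)}(\C)$ with $\C/(\Z+\Z\tau(t))$, where $\tau$ is holomorphic and $\im\tau>0$. A point of $E_\lambda(K)$ is then represented by a holomorphic function $z(t)$, its logarithm. The function $\tau$ can be continued along any path in $S(\C)$, and continuation along a loop transforms it by an element of $\mathrm{SL}_2(\Z)$.

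On each fiber, $x$ has a double pole at $O$ and a double zero at a point of order $2$. Hence $x=A/B$, where $B(t,z)=\vartheta_1(z,\tau(t))^2$ is the square of the odd Jacobi theta function and $A(t,z)$ is the square of an even one times a nowhere vanishing holomorphic function of $t$. The functions $A$ and $B$ have no common zero. Their moduli become periodic under $\Z+\Z\tau$ after multiplication by $\exp(-2\pi(\im z)^2/\im\tau)$. Therefore
\begin{equation}\label{theta}
\tfrac12\log\left(|A|^2+|B|^2\right)=2\pi\frac{(\im z)^2}{\im\tau(t)}+O(1),
\end{equation}
uniformly for $z\in\C$ and $t$ in a compact subset of $D$.

Now let $D$ be a small disc centered at any $p\in X(\C)$ at which $E_\lambda$ has good or multiplicative reduction. We recall the analytic form of the Tate uniformization (\cite[\S8]{Kodaira}, \cite[V.8--V.9]{BHPV}). One can choose $\tau$, possibly multivalued on $D\setminus\{p\}$, so that $e^{2\pi i\tau}$ extends to a holomorphic function of modulus less than $1$ on $D$. This function vanishes at $p$ exactly in the multiplicative case. The maps $\C\to\C/(\Z+\Z\tau(t))$ extend to a local biholomorphism from $D\times\C$ onto the identity component of the N\'eron model. Each $P\in E_\lambda(K)$ has a positive multiple which is a section of this component. So every logarithm of $P$ is the sum of a function holomorphic on all of $D$ and an element of $\Q+\Q\tau$.

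\subsection{Measures}

For $c\in X(\Qbar)$, let $\delta_c$ be the uniform probability measure on the set of conjugates of $c$ over $k$. Since $X(\C)$ is compact, every sequence of probability measures on it has a weakly convergent subsequence, and the limit is a probability measure.

We write $dd^c\psi$ for the measure whose density, in a local coordinate, is $1/2\pi$ times the Laplacian of $\psi$. If $f\in K$ is locally a quotient $A/B$ of holomorphic functions without common zeros, then $dd^c\frac12\log(|A|^2+|B|^2)$ is the pull-back by $f$ of the Fubini--Study probability measure. Its total mass on $X(\C)$ is $\deg f$.

\section{The main estimate}

In this section $c_1,c_2,\dots$ are distinct points of $X(\Qbar)$ such that $\delta_{c_s}$ converges weakly to a measure $\nu$. Let $t$ be a holomorphic coordinate on a neighborhood of a closed disc $\{|t|\leq R\}$ in $X(\C)$, and put $D_r=\{|t|<r\}$ for $0<r<R$.

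\begin{proposition}\label{estimate}
Let $f\in K$ have degree $d\geq1$ and satisfy $h(f(c_s))\leq H$ for all large $s$. Write $f=A/B$ near the closed disc, with $A,B$ holomorphic and without common zeros, and put $\varphi=\log\max\{|A|,|B|\}$. Suppose that $\theta,\eta>0$ satisfy
\begin{equation}\label{hyp}
\theta\log\frac{|t|}{R}+\max_{|t'|=R}\varphi(t')-\varphi(t)\leq-\eta\qquad\text{for all }t\in D_r.
\end{equation}
Then
$$
\nu(D_r)\leq\frac{\theta}{d}+\frac{[k:\Q]\,H}{\eta}.
$$
\end{proposition}

\begin{proof}
Choose a generator $g$ of $K$ over $k(f)$ which is integral over $k[f]$. Its poles are among those of $f$, so there are positive integers $C,\ell$ with $|g^i|\leq C\max\{1,|f|\}^{\ell}$ on $X(\C)$ for $0\leq i<d$. By \eqref{weil}, the heights $h(g(c_s))$ are bounded.

Let $L$ be a large integer; implied constants will not depend on $L$. Put $M=d(L-\ell)$ and $J=\lceil\theta L\rceil$, and let $F_1,\dots,F_M$ be the functions
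$$
g^if^j,\qquad 0\leq i<d,\quad 0\leq j<L-\ell.
$$
They are linearly independent over $k$, hence over $\C$. For a tuple $\bo p=(p_1,\dots,p_M)$ of points of $X(\C)$ which are not poles of $f$, let $\Delta(\bo p)=\det(F_i(p_j))$ and let $n(\bo p)$ be the number of $j$ with $p_j\in D_r$. We claim that, uniformly in $\bo p$,
\begin{equation}\label{det}
\log|\Delta(\bo p)|\leq L\sum_{j}\log^+|f(p_j)|-\eta L\,(n(\bo p)-J)+O(L\log L).
\end{equation}

Give the complex span of the $F_i$ the hermitian product for which they are orthonormal. A unit vector $F$ satisfies
\begin{equation}\label{trivial}
|F|\leq C\sqrt M\max\{1,|f|\}^L.
\end{equation}
Thus $B^LF$ is holomorphic on the disc and bounded by $C\sqrt Me^{L\varphi}$. If it vanishes to order at least $J$ at $t=0$, the Schwarz lemma and \eqref{hyp} give, for $t\in D_r$,
$$
|(B^LF)(t)|\leq C\sqrt M\left(\frac{|t|}{R}\right)^{J}\max_{|t'|=R}e^{L\varphi(t')}\leq C\sqrt M\,e^{L\varphi(t)-\eta L}.
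$$
So for such $F$ the bound \eqref{trivial} improves by a factor $e^{-\eta L}$ on $D_r$. The vanishing amounts to $J$ linear conditions, so in a suitable orthonormal basis it holds for all but at most $J$ of the vectors. Passing to this basis does not change $|\Delta(\bo p)|$. Each of the $M!$ terms of the determinant now has at least $n(\bo p)-J$ factors obeying the improved bound, and \eqref{det} follows.

Fix $\epsilon>0$. After discarding finitely many $c_s$, none is a pole of $f$ and all satisfy $h(f(c_s))\leq H$. As $D_r$ is open, we may also assume that $\delta_{c_s}(D_r)\geq\nu(D_r)-\epsilon$. A non-zero combination of the $F_i$ has finitely many zeros, so the vectors $(F_1(c_s),\dots,F_M(c_s))$ span $\C^M$. We can therefore choose $p_1,\dots,p_M$ among the $c_s$ with $\Delta(\bo p)\neq0$.

Let $k'\subseteq\C$ be a finite Galois extension of $k$ over which the $p_j$ are defined. The product formula reads $\sum_v\log|\Delta(\bo p)|_v=0$, where $v$ runs over the embeddings of $k'$ into $\C$ and into algebraic closures of the $p$-adic fields. For $v=\sigma\in\Gal(k'/k)$ we apply \eqref{det} to $\sigma\bo p$. The mean of $n(\sigma\bo p)$ over these $\sigma$ is
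$$
\sum_j\delta_{p_j}(D_r)\geq M(\nu(D_r)-\epsilon).
$$
For every other $v$ we use the obvious bound
$$
\log|\Delta(\bo p)|_v\leq\sum_j\left(L\log^+|f(p_j)|_v+d\log^+|g(p_j)|_v\right),
$$
with $\log M!$ added if $v$ is archimedean. Summing and dividing by $[k':\Q]$, we get
$$
0\leq MLH-\frac{\eta L}{[k:\Q]}\bigl(M(\nu(D_r)-\epsilon)-J\bigr)+O(L\log L).
$$
Divide by $ML$ and let $L\to\infty$, so that $J/M\to\theta/d$. Then let $\epsilon\to0$.
\end{proof}

\begin{corollary}\label{atoms}
If the $h_X(c_s)$ are bounded, then $\nu$ has no atoms.
\end{corollary}

\begin{proof}
Fix a non-constant $f$, a disc centered at the given point, and any $\theta>0$. As $r\to0$, we can take $\eta\to\infty$ in \eqref{hyp}. So the center has mass at most $\theta/d$.
\end{proof}

\section{Bounded height}\label{height}

Let $P_1,\dots,P_n\in E_\lambda(K)$ be linearly independent over $\Z$. Suppose we have distinct points $c_s\in S(\Qbar)$ and non-zero vectors $\bo a_s\in\Z^n$ with
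\begin{equation}\label{relations}
\bo a_s\cdot P(c_s)=O,\qquad \bo a_s/|\bo a_s|\longrightarrow\bo\alpha\in\R^n.
\end{equation}
We extend $\bo a\mapsto q(\bo a\cdot P)$ to a quadratic form $q$ on $\R^n$. For an integer $N\geq1$, let $\bo\alpha_N\in\Z^n$ be a lattice point nearest to $N\bo\alpha$. It is non-zero, and we put
\begin{equation}\label{fN}
f_N=x(\bo\alpha_N\cdot P)\in K,\qquad d_N=\deg f_N=q(\bo\alpha)N^2+O(N).
\end{equation}

\begin{lemma}\label{bounded}
In this situation the following hold.
\begin{enumerate}
\item There is a constant $\gamma$, independent of $N$, such that $h(f_N(c_s))\leq\gamma h_X(c_s)$ whenever $s$ is large in terms of $N$.
\item The $h_X(c_s)$ are bounded if and only if $q(\bo\alpha)>0$.
\item If $\lambda$ is non-constant, then $q(\bo\alpha)>0$.
\end{enumerate}
\end{lemma}

Together, (2) and (3) recover the height bound of Silverman \cite{Sil83}.

\begin{proof}
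(1) The function $\|\bo a\|_s=\widehat h(\bo a\cdot P(c_s))^{1/2}$ extends to a seminorm on $\R^n$. By \eqref{weil} and \eqref{zimmer}, applied to the $P_i$, we have $\|\bo v\|_s\ll|\bo v|\,h_X(c_s)^{1/2}$. Since $\|\bo a_s\|_s=0$, this gives
\begin{equation}\label{small}
\|\bo\alpha\|_s=o\bigl(h_X(c_s)^{1/2}\bigr)\qquad\text{as }s\to\infty.
\end{equation}
For $s$ large in terms of $N$ we deduce
$$
\|\bo\alpha_N\|_s\leq N\|\bo\alpha\|_s+\|\bo\alpha_N-N\bo\alpha\|_s\ll h_X(c_s)^{1/2},
$$
with a constant independent of $N$. Now apply \eqref{zimmer} again.

(2) If $q(\bo\alpha)>0$, fix $N$ with $d_N>\gamma$ and compare (1) with \eqref{weil}. This bounds $h_X(c_s)$.

For the converse we may assume, in view of (3), that $\lambda$ is constant. Then $q$ is integral on $\Z^n$, so its null space is rational. It therefore equals $\Lambda\otimes\R$, where $\Lambda$ consists of the $\bo a\in\Z^n$ with $\bo a\cdot P$ constant. On this space $\|\cdot\|_s$ does not depend on $s$. It is a norm there, by Northcott's theorem and Lemma \ref{norm}, because $\Lambda$ injects into $E_\lambda(k)$. If the $h_X(c_s)$ are bounded, \eqref{small} shows that $\bo\alpha\notin\Lambda\otimes\R$, that is, $q(\bo\alpha)>0$.

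(3) Apply Lemma \ref{norm} to $\Z^n$ and $q^{1/2}$.
\end{proof}

\section{Distribution of the conjugates}

We keep the setting of Section \ref{height}. On a small disc $D\subseteq S(\C)$, choose $\tau$ as in Section \ref{periods}, and let $z=(z_1,\dots,z_n)$ be a vector of logarithms of the $P_i$.

\begin{proposition}\label{distribution}
Suppose that the $h_X(c_s)$ are bounded and that $\delta_{c_s}\to\nu$. Then, on every such disc,
\begin{equation}\label{psi}
\nu=dd^c\psi,\qquad\text{where}\quad\psi=\frac{2\pi}{q(\bo\alpha)}\cdot\frac{(\im(\bo\alpha\cdot z))^2}{\im\tau}.
\end{equation}
Moreover, every non-empty open subset of $X(\C)$ has positive mass.
\end{proposition}

\begin{proof}
By Lemma \ref{bounded} we have $q(\bo\alpha)>0$, and there is $H$, independent of $N$, such that $h(f_N(c_s))\leq H$ for $s$ large in terms of $N$.

Substituting $\bo\alpha_N\cdot z(t)$ into the functions $A,B$ of \eqref{theta}, we write $f_N=A_N/B_N$ on $D$, with $A_N,B_N$ holomorphic and without common zeros. By \eqref{theta} and \eqref{fN},
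\begin{equation}\label{limit}
\frac1{2d_N}\log\left(|A_N|^2+|B_N|^2\right)\longrightarrow\psi
\end{equation}
locally uniformly on $D$. Applying $dd^c$ to the left side gives the restriction of a probability measure on $X(\C)$ that does not depend on $D$. Let $\omega$ be a weak limit of a subsequence of these measures. Then $\omega=dd^c\psi$ on every $D$.

Both $\nu$ and $\omega$ have mass $1$, so it is enough to prove $\nu\leq\omega$. The finite set $X(\C)\setminus S(\C)$ is $\nu$-null by Corollary \ref{atoms}, so we may work on $D$. By Lebesgue's differentiation theorem for measures \cite[7.14 and 7.15]{Rudin}, it suffices to show that at \emph{every} point of $D$ the upper density of $\nu$ is at most the density of $\omega$.

Translate the coordinate so that the point is $t=0$, and expand
$$
\psi(t)=\re\chi(t)+\kappa_0|t|^2+O(|t|^3),
$$
with $\chi\in\C[t]$ of degree at most $2$. The density of $\omega$ at $0$ is $2\kappa_0/\pi$, so $\kappa_0\geq0$. Fix $\kappa>\kappa_0$ and $0<\rho<1$. For small $R$ we apply Proposition \ref{estimate} with
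$$
f=f_N,\quad A=A_Ne^{-d_N\chi},\quad B=B_Ne^{-d_N\chi},\quad r=\rho R,\quad\theta=2\kappa R^2d_N.
$$
By \eqref{limit}, $\varphi/d_N$ tends to $\psi-\re\chi$ uniformly on $|t|\leq R$. Put $y=|t|^2/R^2$. The left side of \eqref{hyp}, divided by $d_N$, is at most
$$
\kappa R^2(\log y+1-y)+O(R^3)+o(1),
$$
where $O(R^3)$ is independent of $N$ and $o(1)$ refers to $N\to\infty$. The function $\log y+1-y$ is increasing and negative on $(0,1)$, and $y<\rho^2$ on $D_r$. So there is $\epsilon=\epsilon(\kappa,\rho)>0$ such that \eqref{hyp} holds with $\eta=\epsilon R^2d_N$, for all small $R$ and all $N$ large in terms of $R$. We obtain
$$
\nu(D_{\rho R})\leq2\kappa R^2+\frac{[k:\Q]\,H}{\epsilon R^2d_N}.
$$
The last term disappears as $N\to\infty$. Hence
$$
\limsup_{r\to0}\frac{\nu(D_r)}{\pi r^2}\leq\frac{2\kappa}{\pi\rho^2},
$$
and letting $\kappa\to\kappa_0$ and $\rho\to1$ proves \eqref{psi}.

Finally, $\nu$ has mass $1$ and a real analytic density on the connected surface $S(\C)$. This density cannot vanish on a non-empty open set.
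\end{proof}

\section{Proof of Theorems \ref{thm1} and \ref{thm2}}

The following remark takes the place of functional transcendence.

\begin{lemma}\label{log}
Let $F_0,F_1,F_2$ be real analytic on a disc centered at $t=0$. If
$$
F_0+F_1\log|t|+F_2\log^2|t|=0\qquad\text{for all }t\neq0,
$$
then $F_0=F_1=F_2=0$.
\end{lemma}

\begin{proof}
Otherwise, restrict to a ray from $0$ on which the $F_i$ are not all identically zero. Expand them in powers of $|t|$ and divide by the lowest power that occurs. Since $|t|\log^2|t|\to0$, we find a non-zero polynomial in $\log|t|$, with constant coefficients, which tends to $0$ as $t\to0$. This is impossible.
\end{proof}

We begin with Theorem \ref{thm1}. By symmetry, we may assume that either $\lambda$ is non-constant or both $\lambda$ and $\mu$ are constant. Let $X$ be the smooth projective curve with function field $\Qbar(\cC)(\sqrt\mu)$. Over this field $E_\mu\cong E_{1/\mu}$, so $E_\mu$ has good or multiplicative reduction at every point of $X$. Choose $k$ so that $X$, the coordinate functions, $\sqrt\mu$ and all endomorphisms are defined over it, and let $S$ be the set where $\lambda,\mu\neq0,1,\infty$.

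Suppose that the theorem fails. Then there are distinct points $c_1,c_2,\dots$ of $S(\C)$ at each of which both the $P_i$ and the $Q_j$ satisfy a non-trivial relation. These points are algebraic, since each is a zero of a non-zero section defined over $k$.

If $\lambda$ and $\mu$ are constant, the $h_X(c_s)$ are bounded by Theorem \ref{remond}, applied to the image of $X$ in $E_\lambda^n\times E_\mu^m$. Indeed, the two relations define a subgroup of codimension $2$. Moreover, a proper subgroup is killed by a non-zero homomorphism to $E_\lambda$ or $E_\mu$. As the curves are not isogenous, this homomorphism is given by a vector in $R_1^n$ or $R_2^m$, so it cannot kill the image of $X$.

If $R_1=\Z+\Z\zeta$ is larger than $\Z$, we now replace the $P_i$ by the $2n$ points $P_i,\zeta P_i$, which are independent over $\Z$. We do the same for the $Q_j$. The relations at $c_s$ are then given by non-zero integer vectors $\bo a_s$ and $\bo b_s$. After passing to a subsequence,
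$$
\bo a_s/|\bo a_s|\to\bo\alpha,\qquad\bo b_s/|\bo b_s|\to\bo\beta,\qquad\delta_{c_s}\to\nu.
$$
If $\lambda$ is non-constant, Lemma \ref{bounded} bounds the $h_X(c_s)$. So in all cases Proposition \ref{distribution} applies to both families. Denote by $\tau'$ and $w$ the period ratio of $E_\mu$ and the vector of logarithms of the $Q_j$. There are constants $\gamma_1,\gamma_2>0$ such that, locally on $S(\C)$,
\begin{equation}\label{equal}
\gamma_1\,dd^c\,\frac{(\im(\bo\alpha\cdot z))^2}{\im\tau}=\nu=\gamma_2\,dd^c\,\frac{(\im(\bo\beta\cdot w))^2}{\im\tau'}.
\end{equation}
We show that this forces an isogeny.

\subsection{The case of non-constant $\lambda$}

Let $p\in X(\C)$ be a zero of $\lambda$, so that $E_\lambda$ has multiplicative reduction at $p$. By Section \ref{periods}, on a small disc $D$ centered at $p$ we can choose $\tau$, $\tau'$ and the coordinate $t$ so that
$$
e^{2\pi i\tau}=t^{l},\qquad e^{2\pi i\tau'}=t^{l'}v(t),
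$$
with integers $l\geq1$, $l'\geq0$ and a nowhere vanishing holomorphic function $v$. Adding an element of $\R+\R\tau$ to $\bo\alpha\cdot z$ changes the first potential in \eqref{equal} by a harmonic function, and similarly for the second. So in \eqref{equal} we may take $z$ and $w$ holomorphic on all of $D$.

Put $T=\log|t|$ and $V=\log|v|$. On the punctured disc, \eqref{equal} becomes
$$
dd^c\,\frac{F}{T}=\nu=dd^c\,\frac{G}{l'T+V},
$$
with $F$ and $G$ real analytic on $D$. Here $F\neq0$, because the punctured disc has positive mass. Both denominators stay away from $0$ near $p$. The difference $W$ of the two potentials is thus bounded near $p$ and harmonic, so it extends to a harmonic function on $D$. Clearing denominators,
$$
FV+(l'F-G-WV)\,T-l'W\,T^2=0.
$$
Lemma \ref{log} gives $FV=0$, hence $V=0$. So $v$ is a constant of modulus $1$, and $l'>0$ because $\im\tau'>0$. We have shown that
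$$
\tau'=r\tau+r',\qquad\text{with }r=l'/l\in\Q_{>0}\text{ and }r'\in\R.
$$

It remains to see that $r'$ is rational. Continuing the last identity along a loop in $S(\C)$ gives $g,g'\in\mathrm{SL}_2(\Z)$ with
$$
g'(r\tau+r')=r\,g(\tau)+r'.
$$
As $\tau$ is non-constant, this is an identity of M\"obius transformations, and so $g'(\infty)=r\,g(\infty)+r'$. For some loop we have $g(\infty)\neq\infty$. Otherwise $e^{2\pi i\tau}$ would be a bounded non-constant holomorphic function on $S(\C)$, and would extend to the compact surface $X(\C)$. For such a loop $g(\infty)$ and $g'(\infty)$ are rational numbers, and therefore so is $r'$.

Thus $\tau'$ is the image of $\tau$ under an element of $\mathrm{GL}_2^+(\Q)$. The $j$-invariants of $E_\lambda$ and $E_\mu$ then satisfy a fixed modular equation on an open set, hence identically. The two curves are isogenous, contrary to our assumption.

\subsection{The case of constant $\lambda$ and $\mu$}

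Here $\tau$ and $\tau'$ are constant, and the $dz_i$ and $dw_j$ are holomorphic differentials on $X(\C)$. They are the pull-backs, by the maps $P_i$ and $Q_j$, of invariant differentials $\omega_\lambda$ and $\omega_\mu$. Put
$$
\xi_1=\sum\alpha_i\,dz_i,\qquad\xi_2=\sum\beta_j\,dw_j.
$$
By \eqref{equal}, $\nu$ is a positive multiple of $|\xi_1|^2$ and also of $|\xi_2|^2$. So both forms are non-zero, and $\xi_1/\xi_2$ has constant modulus and is therefore constant. In particular $\int\xi_1\wedge\overline{\xi_2}\neq0$, and hence $\int dz_i\wedge\overline{dw_j}\neq0$ for some $i$ and $j$.

The map $Q_j:X\to E_\mu$ is then non-constant. Summing over its fibers, with multiplicities, we get a morphism
$$
\phi:E_\mu\to E_\lambda,\qquad\phi(y)=\sum_{Q_j(c)=y}P_i(c),
$$
which satisfies
$$
\int_{E_\mu(\C)}\phi^*\omega_\lambda\wedge\overline{\omega_\mu}=\int_{X(\C)}dz_i\wedge\overline{dw_j}\neq0.
$$
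So $\phi$ is non-constant, and the curves are again isogenous. This completes the proof of Theorem \ref{thm1}. \qed

\subsection{The multiplicative group}

Suppose that Theorem \ref{thm2} fails. Let $X$ be the smooth projective model of $\cC$, with the coordinate functions defined over $k$, and choose $S$ so that the $u_j$ have no zeros or poles on it. As above we find distinct $c_s\in S(\Qbar)$ satisfying \eqref{relations}, together with non-zero $\bo b_s\in\Z^m$, such that
$$
u^{\bo b_s}(c_s)=1,\qquad\bo b_s/|\bo b_s|\to\bo\beta,\qquad\delta_{c_s}\to\nu.
$$
The $h_X(c_s)$ are bounded by Lemma \ref{bounded}, so Proposition \ref{distribution} applies.

The function $|\bo b_s|^{-1}\log|u^{\bo b_s}|$ vanishes at all conjugates of $c_s$, and it tends to $\sum\beta_j\log|u_j|$ locally uniformly on $S(\C)$. If this limit were non-zero at some point, a small disc around that point would contain no conjugate of $c_s$ for large $s$. It would have mass zero, contradicting Proposition \ref{distribution}. So the limit vanishes identically, and $\sum\beta_j\ord_p(u_j)=0$ for every $p\in X(\C)$. These equations have integer coefficients. Hence $\bo\beta\in\Lambda\otimes\R$, where $\Lambda$ consists of the $\bo b\in\Z^m$ with $u^{\bo b}$ constant.

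We finish as in Lemma \ref{bounded}. The function $\|\bo b\|_s=h(u^{\bo b}(c_s))$ extends to a seminorm on $\R^m$, with $\|\bo b\|_s\ll|\bo b|$ uniformly in $s$. Since $\|\bo b_s\|_s=0$, we have $\|\bo\beta\|_s\to0$. But on $\Lambda\otimes\R$ this seminorm does not depend on $s$. It is a norm there, by Northcott's theorem and Lemma \ref{norm}, because $\Lambda$ injects into $k^\times$. This contradicts $|\bo\beta|=1$ and proves Theorem \ref{thm2}. \qed

\end{document}
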